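\documentclass[aps,pre,onecolumn,amsmath,amssymb]{revtex4}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\step}[1]{\smallskip\noindent\emph{#1}}
\newcommand{\done}{\hfill$\square$\medskip}

\begin{document}

\title{The energy barrier for crack nucleation in a weakly strained sheet}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the activation energy for the rupture of a defect-free
Lennard-Jones sheet at small strain $s$, minimizing over all paths in
configuration space. The sheet is a square lattice of $M$ chains whose atoms
move along the load. For non-zero shear modulus we prove an explicit asymptotic
formula, uniform in $M$. It crosses over from the cost of cutting the whole
sheet to a Griffith law proportional to $s^{-2}$, with its exact coefficient.
No shape is assumed for the nucleus: we prove that among all cracks of given
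total length, however curved, branched or fragmented, one straight cut releases
the most energy. For zero shear modulus we prove that the barrier is of order
$\min(M,s^{-3/2})$. At small strain a wide sheet of this kind thus obeys
neither Griffith's law nor the independent-chain picture suggested by
simulations.
\end{abstract}

\maketitle

\section{Introduction}

A stretched solid is metastable, and its lifetime at low temperature is set by
the lowest pass in the energy landscape that leads to rupture. The usual
estimate of this barrier maximizes Griffith's energy \cite{Griffith} over the
length of one straight crack \cite{GF,Pomeau}. Since it follows a single path,
such a calculation can only give an upper bound. A thermal system is also free
to try branched cracks, clouds of microcracks, and zones of partly broken bonds.

Dias, Kr\"oger, Vernon and Grant \cite{Dias} measured the barrier in Langevin
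simulations of two Lennard-Jones lattices. In a \emph{chain-like} model, with
zero shear modulus, they found the barrier of one chain at every width. In a
\emph{solid-like} model the barrier grew with the width and then saturated.
Rupture could be observed only at strains of 5--6.5\%. For smaller strains they
prescribed a straight cut, and found a barrier within 30\% of a Griffith
estimate.

To our knowledge, no analytical work gives a lower bound that matches the
straight crack. Buchel and Sethna \cite{BS} expanded the continuum energy about
a straight cut, which covers slightly curved competitors. Chambolle, Giacomini
and Ponsiglione \cite{CGP} proved that sufficiently short cracks of any shape
raise the continuum energy, without identifying the critical length or the
barrier. Rigorous atomistic studies concern ground states \cite{BLO,FS} or an
existing crack \cite{BHO}. For the Cahn--Hilliard energy a sharp barrier is
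known \cite{GW}, but there the optimal nucleus is supplied by the classical
isoperimetric inequality.

Here we prove the corresponding inequality for cracks and carry it over to the
nonlinear lattice. This gives the small-strain barrier of the solid-like model
at every width. For the chain-like model we find a new exponent, $3/2$. One
ingredient is Earnshaw's principle, in the form that the interaction of two
separated cracks with frozen openings is harmonic in their relative position.
This fact was recently used to prove regularity of Mumford--Shah minimizers
\cite{OpenAI}; see also the translation argument of Ref.~\cite{Deangelis}. We
use it, in the continuum and on the lattice, to bring separate pieces of damage
into contact.

Section~\ref{s:model} defines the models and the barrier, and
Sec.~\ref{s:method} introduces the order parameters.
Section~\ref{s:results} treats the chain-like model and then the solid-like one.
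In Sec.~\ref{s:griffith} we prove the inequality for cracks and compare our
barrier with Griffith's. Section~\ref{s:conclusion} concludes.

\section{Model}\label{s:model}

We use the lattices and reduced units of Ref.~\cite{Dias}. There are $M\ge3$
horizontal chains of $N$ atoms, with periodic boundaries. Columns are labelled
by half-integers $|x|\le N/2$ and rows by integers $|y|\le M/2$. Atoms move
horizontally, and their positions are $(1+s)x+u(x,y)$ with $u$ periodic.

A bond $b$ has one of the directions $\xi=(1,0),(0,1),(1,\pm1)$. Let $d_b$ be
the increment of $u$ along it. Its Lennard-Jones energy, counted from the
minimum, is $W_\xi(s\xi_1+d_b)$, where
\begin{equation}
W_\xi(e)=\epsilon_\xi\left[\left(\frac{|\xi|^2}{(\xi_1+e)^2+\xi_2^2}\right)^3-1\right]^2 .
\end{equation}
The binding energy $\epsilon_\xi$, also written $\epsilon_b$, is $1$ for first
neighbors and $\epsilon_s$ for second neighbors. Atoms in a chain cannot pass
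each other. For $e\ge0$, $W_\xi$ increases from $0$ to $\epsilon_\xi$. For
small $e$, the horizontal, diagonal and vertical bond energies behave as
$36e^2$, $9\epsilon_se^2$ and $9e^4$. The energy relative to the uniformly
stretched state is
\begin{equation}
H(u)=\sum_b\,[W_\xi(s\xi_1+d_b)-W_\xi(s\xi_1)] .
\end{equation}

The chain-like model has $\epsilon_s=0$. For the solid-like model we allow any
fixed $0<\epsilon_s\le1$. The tensile modulus, the shear modulus, their
geometric mean, and the cost per row of a vertical cut are
\begin{equation}
A=72+36\epsilon_s,\qquad B=36\epsilon_s,\qquad \mu=\sqrt{AB},\qquad
\Gamma=1+2\epsilon_s .
\end{equation}
The applied stress is $\sigma=\sum_\xi W_\xi'(s\xi_1)=As+O(s^2)$.

We place the minimum of the second-neighbor potential at distance $\sqrt2$, as
the text of Ref.~\cite{Dias} specifies; the formula printed there would place it
at $2^{1/6}\sqrt2$. For their value $\epsilon_s=36/228$ our reading gives
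$A=77.7$ and $\Gamma/2=0.658$, close to the modulus $77.91$ and surface energy
$0.6587$ that they quote.

In the ruptured state $u^*=s\,\sgn(x)(N/2-|x|)$, all of the extension is taken
up by a gap at $x=0$. The barrier is
\begin{equation}\label{e:Eb}
E_b=\inf_{\rm paths}\ \max_{u\in{\rm path}}H(u),
\end{equation}
where the infimum runs over all continuous paths from $0$ to $u^*$. It is
standard that such a mountain-pass level is the activation energy in the
low-temperature Arrhenius law $\tau=\tau_0e^{E_b/k_BT}$ \cite{Langer,FW}. Our
theorems concern the quantity (\ref{e:Eb}).

Throughout, $c$ and $C$ denote positive constants independent of $s$, $N$, $M$
and $u$.

\section{Method}\label{s:method}

Upper bounds on $E_b$ come from explicit paths. One that we use for both models
is
\begin{equation}\label{e:path}
u^{(\ell)}=s\,\sgn(x)\,\big[\min\{N/2,\ \kappa(\ell-|y|)\}-|x|\big]_+ ,
\qquad \ell\ge0 .
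\end{equation}
It unloads a rhombus of aspect ratio $\kappa\ge1$ around a growing cut, and it
equals $u^*$ for large $\ell$. If $S$ is the number of displaced atoms and
$n_r$ the number of rows that contain them, then
\begin{equation}\label{e:count}
n_r\le\min(2\ell+1,M),\qquad S\ge c\,n_r\min(\kappa\ell,N)\quad(\ell\ge2).
\end{equation}

Lower bounds come, as in Ref.~\cite{GW}, from a continuous order parameter
$\phi$ with $\phi(0)=0$. Every path crosses every level of $\phi$ below
$\phi(u^*)$, so it is enough to bound $H$ on one such level. The bound then
holds for any final state beyond that level, wherever the sheet breaks.

For the chain-like model, fix a small $r>0$ and take
\begin{equation}
\phi=\sum_{b\ \rm hor.}\min(d_b^2,r^2)+\sum_{b\ \rm vert.}\min(d_b^4,r^4).
\end{equation}
Let $K$ be the set of bonds with $|d_b|>r$, so that $|K|\le C\phi$. The
horizontal increments sum to zero, so we may subtract $\sigma d_b$ from every
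horizontal term of $H$. Outside $K$ we apply Taylor's formula, and on $K$ the
bond energy is bounded away from zero. For small $s$ this gives
\begin{equation}\label{e:chainH}
H\ge c\,\phi-\sigma\sum_{b\in K\ \rm hor.}d_b .
\end{equation}

For the solid-like model we must keep track of constants, and we group the bonds
into unit cells $k$. The increments on the four sides and two diagonals of a
cell form a vector $d_k$ in a three-dimensional space. Write $|d|$ for the
largest absolute increment, $d^x$ for the mean of the two horizontal ones, and
$a$ for the vector of increments of the function $x$. Let $w$ be the cell
energy, with the sides counted with weight $1/2$, and let $\epsilon_b'$ be the
binding energies weighted in the same way. Since $\sum_kd_k^x=0$,
\begin{equation}
H=\sum_k\,[w(sa+d_k)-w(sa)-\sigma d_k^x] .
\end{equation}
Here $\sigma d^x$ is the differential of $w$ at $sa$. The quadratic part of $w$
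at zero,
\begin{equation}
Q(d)=18(d_{\rm top}^2+d_{\rm bottom}^2)+9\epsilon_s(d_{(1,1)}^2+d_{(1,-1)}^2),
\end{equation}
is positive definite and satisfies $Q(d+ta)=Q(d)+Atd^x+At^2/2$.

Fix $0<\delta<1/2$, on which constants may now depend. Define
\begin{equation}
\phi=\sum_k\psi(d_k),\qquad
\psi(d)=c_0\min(|d|^2,r^2)+(1-\delta)\sum_{b\in\rm cell}\epsilon_b'\,\chi(|d_b|),
\end{equation}
where $\chi$ rises continuously from $0$ on $[0,\Lambda/2]$ to $1$ on
$[\Lambda,\infty)$. Call a cell \emph{good} if $|d_k|\le r$ and \emph{bad}
otherwise. We choose $r$, $\Lambda$ and $c_0$ in this order.

First take $r$ so small that
$w(sa+d)-w(sa)-\sigma d^x\ge(1-\delta/2)Q(d)$ whenever $|d|\le r$ and $s\le r$.
Next take $\Lambda>2r$ so large that
$w(sa+d)\ge(1-\delta/2)\sum_b\epsilon_b'\chi(|d_b|)$. In a bad cell some side
has $|d_b|>r/2$, so $w(sa+d)\ge c$ for small $s$. Splitting $w$ into fractions
$\delta/2$ and $1-\delta/2$, we can therefore take $c_0$ so small that
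$w(sa+d)-w(sa)\ge\psi(d)$ on bad cells, and also that
$c_0|d|^2\le\delta Q(d)/2$. For small $s$ it follows that
\begin{equation}\label{e:solidH}
H\ge\phi+(1-\delta)\sum_{\rm good}Q(d_k)-\sigma\sum_{\rm bad}d_k^x .
\end{equation}

The last term in Eqs.~(\ref{e:chainH}) and (\ref{e:solidH}) is the work done by
the applied stress on the damage. Our task is to bound it without knowing how
the damage is arranged.

\section{Results}\label{s:results}

\subsection{Chain-like model}

\begin{theorem}\label{t:chain}
Let $\epsilon_s=0$. If $s$ is sufficiently small and $Ns^2$ is sufficiently
large, then for all $M\ge3$
\begin{equation}
c\,\min(M,s^{-3/2})\le E_b\le C\,\min(M,s^{-3/2}).
\end{equation}
\end{theorem}

The barrier of a single chain never exceeds $1$. Its agreement with the barrier
of the sheet, observed in Ref.~\cite{Dias} at $s=0.05$, is thus limited to large
strain.

To bound the work we construct a stress field that avoids the damage. This dual
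approach is that of Ref.~\cite{CGP}. The construction below is anisotropic and
allows any number of pieces.

\begin{lemma}\label{l:shield}
Let $\kappa\ge1$, and let $K$ be a set of $n$ first-neighbor bonds with
$5n<\min(M,N/\kappa)$. There is a set $Z$ of at most $C\kappa n^2$ bonds,
disjoint from $K$, such that every periodic $u$ satisfies
\begin{equation}
\Big|\sum_{b\in K\ \rm hor.}d_b\Big|\le
3\sum_{b\in Z\ \rm hor.}|d_b|+\frac2\kappa\sum_{b\in Z\ \rm vert.}|d_b| .
\end{equation}
\end{lemma}

\step{Proof.} Assume $n\ge1$ and extend $K$ periodically. Consider walks on the
cell centers in which a vertical step has length $1$ and a horizontal step has
length $1/\kappa$. A step across a bond of $K$ is free, and any other step costs
twice its length. Let $\omega(k)$ be the infimum of $y(k')+{\rm cost}$ over all
cells $k'$ and all self-avoiding walks from $k'$ to $k$. Then $\omega\le y$. A
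walk can give a value below $y(k)$ only if more than half of its length is free.

A self-avoiding walk of length at most $4n+1$ cannot meet two periodic copies of
one bond, so its free length is at most $n$. Cutting a walk of length $l\ge4n$
into such pieces bounds its free length by $n(l/4n+1)\le l/2$. Only walks with
$l<4n$ therefore matter, and $f=y-\omega$ is finite and periodic.

If $f(k)\ne0$, take a walk that shows this and set $\varrho=\max(l,1)$. The box
centered at $k$ with half-height $\varrho$ and half-width $\kappa\varrho$
contains the midpoints of at least $\varrho/2$ bonds of $K$. By Vitali's
covering lemma there is a disjoint family of these boxes whose threefold
enlargements cover the support of $f$. For this family $\sum\varrho_i\le2n$, so
the support has at most $C\kappa n^2$ cells. Let $Z$ consist of the sides of
these cells that are not in $K$.

Multiply the vanishing circulation of $d$ around each cell by $f$, and sum:
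\[
\sum_{b\ \rm hor.}d_b\,(f_{\rm above}-f_{\rm below})
=\sum_{b\ \rm vert.}d_b\,(f_{\rm right}-f_{\rm left}).
\]
Since $\omega$ does not change across $K$, the differences of $f$ there equal
$1$ on horizontal bonds and $0$ on vertical bonds. On $Z$ they are at most $3$
and $2/\kappa$ in absolute value, and elsewhere they vanish. \done

\step{Proof of Theorem \ref{t:chain}.} Take $\kappa=s^{-1/2}$. Consider the
level $\phi=c_1\min(M,s^{-3/2})$. For small $c_1$ it lies below
$\phi(u^*)\ge r^2M$, and Lemma~\ref{l:shield} applies with
$|Z|\le C\kappa\phi^2$. By H\"older's inequality,
\[
\sigma\sum_{b\in K\ \rm hor.}d_b
\le Cs\big(|Z|^{1/2}\phi^{1/2}+\kappa^{-1}|Z|^{3/4}\phi^{1/4}\big)
\le C\phi\,\big[(s^{3/2}\phi)^{1/2}+(s^{3/2}\phi)^{3/4}\big].
\]
For small $c_1$, Eq.~(\ref{e:chainH}) gives $H\ge c\phi/2$ on this level. This
is the lower bound.

For the upper bound follow the path (\ref{e:path}). The $n_r$ opened bonds cost
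at most $1$ each. At least $S-2n_r$ horizontal bonds are fully unloaded and gain
at least $35s^2$ each, while the remaining ones have strains in $[0,s]$. At most
$2S$ vertical bonds are sheared, each at a cost of at most $9(\kappa s)^4=9s^2$.
Hence $H\le2n_r-17s^2S$. By Eq.~(\ref{e:count}) this is negative for
$\ell\ge Cs^{-3/2}$, and for smaller $\ell$ it is at most a constant times
$\min(M,s^{-3/2})$. \done

The path shows where the exponent comes from. With only quartic resistance to
shear, a cut of length $\ell$ unloads a region of width $\ell s^{-1/2}$. The
energy released is then $s^{3/2}\ell^2$ instead of Griffith's $s^2\ell^2$.

\subsection{Solid-like model}

\begin{theorem}\label{t:solid}
Let $0<\epsilon_s\le1$. As $s\to0$ with $Ns^2\to\infty$, uniformly in $M\ge3$,
\begin{equation}\label{e:main}
E_b=(1+o(1))\,\frac{2\Gamma M}{\pi}
\left[\arctan\lambda-\frac{\ln(1+\lambda^2)}{2\lambda}\right],
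\qquad \lambda=\frac{2\mu\Gamma}{A^2s^2M}.
\end{equation}
In particular, $E_b\sim\Gamma M$ if $Ms^2\to0$, and
$E_b\sim2\mu\Gamma^2/(\pi A^2s^2)$ if $Ms^2\to\infty$.
\end{theorem}

The proof rests on a continuum inequality. Let $(X,Y)$ be coordinates on the
cylinder on which $Y$ has period $m$, or on the plane if $m=\infty$. A cracked
displacement field is a locally bounded function $v$ of class $SBV_{\rm loc}$
\cite{AFP}. Its derivative consists of an ordinary gradient $\nabla v$ and a
jump $[v]$ across a rectifiable set $J$ with normal $\nu$. The area opened by
the crack is
\[
F(v)=\int_J[v]\,\nu_X\,dl .
\]

\begin{theorem}\label{t:iso}
If $J$ is bounded and has total length at most $L<m$, then
\begin{equation}\label{e:iso}
F(v)^2\le R_m(L)\int|\nabla v|^2,\qquad
R_m(L)=-\frac{2m^2}{\pi}\ln\cos\frac{\pi L}{2m},\qquad
R_\infty(L)=\frac{\pi L^2}4 .
\end{equation}
The constant is attained when $J$ is a vertical segment of length $L$.
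\end{theorem}

We postpone the proof to Sec.~\ref{s:griffith}. Define
\[
\mathcal D(v)=\frac12\int(Av_X^2+Bv_Y^2),\qquad
\mathcal S(v)=\int_J\sum_\xi\epsilon_\xi|\xi\cdot\nu|\,dl .
\]
We shall need the following consequence, valid for $t>0$ and $L<m$:
\begin{equation}\label{e:cont}
\mathcal S(v)\le\Gamma L\quad\Longrightarrow\quad
\mathcal D(v)-tAF(v)\ge-\frac{t^2A^2}{2\mu}R_m(L).
\end{equation}
To obtain it, replace $X$ by $X\sqrt{B/A}$. This preserves $F$ and turns
$\mathcal D$ into $(\mu/2)\int|\nabla v|^2$. The new length of $J$ is at most
$\mathcal S/\Gamma$, because every tangent vector $(p,q)$ satisfies
\[
\Gamma\sqrt{(B/A)p^2+q^2}\le|p|+|q|+2\epsilon_s\max(|p|,|q|).
\]
By convexity it suffices to check this at $(1,0)$ and $(0,1)$, where it is
clear, and at $(1,1)$, where it reads $2\epsilon_s^2-2\epsilon_s\le3$. Now apply
Eq.~(\ref{e:iso}) and complete the square. The bound in (\ref{e:cont}) is
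attained by a vertical segment.

On the lattice the damage may be scattered over an arbitrarily large sample. The
next lemma gathers it in one place. For any assignment $p=(p_k)$ of increment
vectors to the cells, let
\[
I(p)=\min_u\sum_kQ\big(d_k(u)-p_k\big).
\]
Two cells are adjacent if they share an atom.

\begin{lemma}\label{l:merge}
The nonzero vectors $p_k$ can be moved to distinct cells that form a connected
set, without increasing $I$.
\end{lemma}

\step{Proof.} Write $\sum_kQ(d_k(u))=\frac12\langle u,\mathcal Lu\rangle$. The
operator $\mathcal L$ is a lattice Laplacian with positive weights on horizontal
and diagonal bonds. Expanding the square gives
$I(p)=\sum_kQ(p_k)-\frac12\langle f,\mathcal L^{-1}f\rangle$. The force $f$ is
linear in $p$, has zero sum, and is carried by the atoms of the cells where
$p\ne0$.

Suppose the support is disconnected. Split $p=p^1+p^2$, with $p^1$ carried by
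one component, and translate $p^2$ by a lattice vector $\mathbf t$. As long as
no two cells coincide, the energy is $I(p^1)+I(p^2)+V(\mathbf t)$, where
\[
V(\mathbf t)=-\langle f^1,\mathcal L^{-1}f^2(\cdot-\mathbf t)\rangle,\qquad
\mathcal LV(\mathbf t)=-\langle f^1,f^2(\cdot-\mathbf t)\rangle .
\]
Thus $V$ is discrete harmonic on the set of $\mathbf t$ for which the two parts
share no atom. This set contains $0$ and is not the whole torus. By the minimum
principle, $V(\mathbf t)\le V(0)$ at some point one step outside it. There the
two parts share an atom. They share no cell, because one step earlier they had
no atom in common. The number of components has decreased, and we repeat. \done

It suffices to prove Theorem~\ref{t:solid} along sequences with
$Ms^2\to m\in[0,\infty]$. If $m>0$, fix $0<L<m$ and put $\ell=Ls^{-2}$. If
$m=0$, fix $1/2<\theta<1$ and put $\ell=\theta M$.

\begin{lemma}\label{l:lower}
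Uniformly over configurations with $\phi\le(1-\delta)\Gamma\ell$,
\begin{equation}\label{e:lower}
H\ge\phi-\frac{A^2R_m(L)}{2\mu(1-\delta)s^2}-o(\ell),
\end{equation}
where the middle term is absent if $m=0$.
\end{lemma}

We use the following known result on truncated quadratic lattice energies
\cite{Chambolle}. Let $U_h$ be uniformly bounded functions on lattices of spacing
$h\to0$ in a bounded Lipschitz domain, with $\sum_b\min(d_b^2,h)$ bounded. Then
a subsequence converges in $L^1$ to some $U\in SBV$, and for each direction $\xi$
and all $\alpha,\beta>0$,
\begin{equation}\label{e:lsc}
\liminf\sum_{b\parallel\xi}\min(\alpha d_b^2,\beta h)\ge
\alpha\int(\xi\cdot\nabla U)^2+\beta\int_J|\xi\cdot\nu|\,dl .
\end{equation}
(One direction is isolated by letting the weights of the others tend to zero.
The statement is local, so it also holds on a cylinder.)

\step{Proof of Lemma \ref{l:lower}.} Take any sequence of such configurations.
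It is enough to prove (\ref{e:lower}) along a subsequence.

\step{1. Gathering the damage.} Put $p_k=d_k$ on bad cells and $p_k=0$ on good
ones, and let $P=\sum_kp_k^x$. Equation~(\ref{e:solidH}) gives
\begin{equation}\label{e:HI}
H\ge\phi+(1-\delta)I(p)-\sigma P .
\end{equation}
The definition of $\phi$ shows that $I(p)\le C\ell$ and that there are at most
$C\ell$ bad cells. Rearrange $p$ by Lemma~\ref{l:merge}. This leaves $P$
unchanged and preserves (\ref{e:HI}), with $H$ and $\phi$ still those of the
original configuration. From now on ``bad'' refers to the new positions, which we
may take within a distance $C_1\ell$ of the origin.

Let $\bar u$ be the minimizer in $I(p)$ and put $e_k=d_k(\bar u)-p_k$, so that
$\sum|e_k|^2\le C\ell$. Call a bond \emph{broken} if its entry in $p_k$ has
absolute value at least $\Lambda$ for every cell $k$ that contains it. Then
\begin{equation}\label{e:apriori}
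\sum_{\rm broken}\epsilon_b\le\Gamma\ell,\qquad
\sum_{\rm unbroken}d_b(\bar u)^2\le C\ell .
\end{equation}
Away from the bad cells the increments of $\bar u$ are discrete harmonic. The
square of a harmonic function at a point is at most a constant times its mean
square over a surrounding ball. Hence
\begin{equation}\label{e:far}
|d_b(\bar u)|\le C\ell^{-1/2}
\end{equation}
at distances of at least $\ell$ from the bad cells.

\step{2. Boundary values.} Let $\Omega$ be the square
$|x|,|y|\le(C_1+3)\ell$ if $m=\infty$, and the slab $|x|\le(C_1+3)\ell$ if
$m<\infty$, rounded to whole cells. It fits in the sample because
$Ns^2\to\infty$. We claim that, after subtraction of a constant,
\begin{equation}\label{e:bdry}
|\bar u|\le C\ell^{1/2}\quad\hbox{on }\partial\Omega .
\end{equation}
For the square this follows from (\ref{e:far}).

For the slab we have $cM\le\ell\le(1-c)M$. Equation~(\ref{e:far}) bounds the
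oscillation on each boundary column, and it remains to compare the two columns.
By (\ref{e:apriori}), one of the directions $(1,0)$, $(1,\pm1)$ has at most
$\ell$ broken bonds. At least $cM$ of the $M$ lines that cross the slab in this
direction are therefore unbroken. On one of them $\sum d_b^2\le C$, so its end
values differ by at most $C\ell^{1/2}$. This proves (\ref{e:bdry}).

In the slab, $P=\sum_{k\in\Omega}[d_k^x(\bar u)-e_k^x]$. The first sum
telescopes to the boundary, and the second is bounded by Cauchy--Schwarz, giving
$|P|\le C\ell^{3/2}$. If $m=0$, then $\sigma P=o(\ell)$ and the lemma follows
from (\ref{e:HI}). Assume from now on that $m>0$.

\step{3. Rescaling.} Put $h=s^2$, $(X,Y)=h(x,y)$, $v_h=s\bar u$ and
$t_h=\sigma/[(1-\delta)As]$, so that $t_h\to t=1/(1-\delta)$. Since
$\sum_ke_k^x=-P$,
\begin{equation}\label{e:square}
h\Big[I(p)-\frac{\sigma P}{1-\delta}\Big]
=\sum_k\big[Q(se_k+t_hha)-Q(t_hha)\big].
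\end{equation}
On bad cells we discard the first term, which is nonnegative. On good cells its
argument is the increment vector of $v_h+t_hX$.

By (\ref{e:far}) and (\ref{e:bdry}), $v_h$ is uniformly Lipschitz outside a
compact subset of $\Omega$, and is bounded in a collar of $\partial\Omega$.
Inside $\Omega$, truncate $v_h+t_hX$ from above and below at fixed levels that
leave the collar unchanged, and call the result $U_h$. Truncation does not
increase any $|d_b|$, so it can only lower the remaining sum.

By (\ref{e:apriori}), the increments of $U_h$ in $\Omega$ satisfy
\[
\sum_b\min(\alpha d_b^2,\epsilon_bh)\le C\alpha+\Gamma L
\qquad\hbox{for all }\alpha>0 .
\]
Along a subsequence, $U_h\to U$ in $\Omega$, and $v_h$ converges locally
uniformly in the collar and outside $\Omega$. Let $v$ equal $U-tX$ in $\Omega$
and $\lim v_h$ outside. Applying (\ref{e:lsc}) and letting $\alpha\to0$ gives
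$\mathcal S(v)\le\Gamma L$.

\step{4. The limit of the energy.} Apply (\ref{e:lsc}) again, now with
$\alpha=36$ for horizontal bonds and $\alpha=9\epsilon_s$ for diagonal ones. The
bonds of bad cells contribute at most $C\beta$ to its left side. Letting
$\beta\to0$, we see that the cells in $\Omega$ contribute to the lower limit of
(\ref{e:square}) at least
\[
\frac12\int_\Omega\big[A(v_X+t)^2+Bv_Y^2-At^2\big].
\]
A cell outside $\Omega$ contributes $Q(d_k(v_h))+At_hh\,d_k^x(v_h)$. The sum of
the quadratic terms is lower semicontinuous. The sum of the linear terms
telescopes, and tends to $-At\oint_{\partial\Omega}v\,n_X$, where $n$ is the
outward normal. By the divergence theorem,
$\oint_{\partial\Omega}v\,n_X-\int_\Omega v_X=F(v)$. The lower limit of
(\ref{e:square}) is thus at least $\mathcal D(v)-tAF(v)$.
Equations~(\ref{e:cont}) and (\ref{e:HI}) complete the proof. \done

\step{Proof of Theorem \ref{t:solid}.} We have
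$\phi(u^*)\ge(1-\delta)\Gamma M$, so every path meets the level
$\phi=(1-\delta)\Gamma\ell$.

If $m=0$, Lemma~\ref{l:lower} with $\delta\to0$ and $\theta\to1$ gives
$\liminf E_b/\Gamma M\ge1$. The straight path from $0$ to $u^*$ unloads every
bond that does not cross $x=0$, so $E_b\le\Gamma M$. This agrees with
(\ref{e:main}) as $\lambda\to\infty$.

If $m>0$, the lemma with $\delta\to0$ gives
\begin{equation}\label{e:G}
\liminf s^2E_b\ge G_m:=\max_{0<L<m}\Big[\Gamma L-\frac{A^2}{2\mu}R_m(L)\Big].
\end{equation}
Since $R_m'(L)=m\tan(\pi L/2m)$, the maximum lies at
$\tan(\pi L/2m)=2\mu\Gamma/A^2m$, or at $L=4\mu\Gamma/\pi A^2$ if $m=\infty$.
Substitution shows that $G_m$ is the limit of $s^2$ times the right side of
(\ref{e:main}). It remains to construct a path that attains this bound.

A \emph{trial field of length} $L\le m$ is a compactly supported $v$ that is odd
in $X$, is Lipschitz and nonnegative for $X>0$, and has no jump for $|Y|>L/2$.
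Put $\mathcal E=\mathcal D-AF$. For $L<m$, the infimum of $\mathcal E$ over
trial fields is $-A^2R_m(L)/2\mu$. To see this, take the odd part of the
extremal field in (\ref{e:cont}), replace it by its absolute value for $X>0$,
and approximate in the Dirichlet norm.

Sample a trial field on the lattice by $u=v(s^2x,s^2y)/s$, using $my/M$ as the
second argument if $m<\infty$. Write $H$ as the sum of
$W_\xi(s\xi_1+d_b)-W_\xi(s\xi_1)-W_\xi'(s\xi_1)d_b$. A bond that crosses the cut
contributes at most $\epsilon_b-W_\xi'(s)d_b$. Every other bond has $d_b=O(s)$,
and Taylor's formula applies. The resulting Riemann sums give
\begin{equation}\label{e:upper}
s^2H(u)\le\Gamma L+\mathcal E(v)+o(1),
\end{equation}
uniformly over convex combinations of finitely many trial fields of length $L$.

The last part of our path is (\ref{e:path}) with $\kappa=1$ and
$\ell\ge\ell_0s^{-2}$. Apart from the cut and $o(S)$ cells along creases, the
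displaced region has zero tensile strain and a shear strain of at most $s$. As
$(A-B)/2=36$, we get $H\le\Gamma(n_r+1)-35s^2S$. By (\ref{e:count}) this is
negative all the way to $u^*$ if the constant $\ell_0$ is large. This part starts
at the trial field $\hat v=\sgn(X)[\ell_0-|X|-|Y|]_+$, which has length
$\hat L=\min(2\ell_0,m)$. For large $\ell_0$ it satisfies
$\Gamma\hat L+\mathcal E(\hat v)<0$.

To reach $\hat v$, choose $0=L_0<\dots<L_n=\hat L$ with spacings below $\eta$.
Let $v_0=0$ and $v_n=\hat v$. For $0<j<n$ let $v_j$ be a trial field of length
$L_j$ that minimizes $\mathcal E$ to within $\eta$. Join consecutive fields by
straight segments. Since $\mathcal E$ is convex, (\ref{e:upper}) bounds $s^2H$
on the $j$th segment by
\[
\Gamma L_j+\max\{\mathcal E(v_{j-1}),\mathcal E(v_j)\}+o(1)
\le G_m+(\Gamma+1)\eta+o(1).
\]
Letting $\eta\to0$ finishes the proof. \done

\section{Solid-like model and Griffith}\label{s:griffith}

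We now prove Theorem~\ref{t:iso}, which is what justifies Griffith's choice of a
single straight crack. The function $R_m$ is familiar from the solution for
periodic collinear cracks \cite{Westergaard}. The point of the theorem is that
no other crack does better.

\step{1. Reduction to polygonal cracks.} Truncate $v$ beyond its values near $J$
and multiply it by a slowly varying cutoff, linear on the cylinder and
logarithmic in the plane. This preserves $F$ and raises $\int|\nabla v|^2$ by an
arbitrarily small amount. We may thus assume that $v$ has compact support, so
that $F(v)=-\int v_X$. The planar case then follows from the cylinder as
$m\to\infty$, and by scaling we take $m=2\pi$.

The map $z=e^{X+iY}$ preserves the Dirichlet integral, and length becomes
$\int|dz|/|z|$. By the density theorem of Cortesani and Toader \cite{CT}, a
bounded $SBV$ function with square-integrable gradient and finite jump length is
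an $L^1$ limit of uniformly bounded functions that are smooth off finitely many
segments. The gradients converge in $L^2$, and the upper limit of any
continuously weighted jump length does not exceed the original one. We apply
this in an annulus and cut off outside the support of $v$. It is therefore
enough to treat a crack $K$ made of finitely many straight segments in the $z$
plane.

\step{2. Reduction to connected cracks.} This is the continuum form of
Lemma~\ref{l:merge}, with the harmonic interaction used in Ref.~\cite{OpenAI}.
Let $\mathbf j$ be $\nabla v$ minus its $L^2$ projection onto the closure of the
gradients of smooth compactly supported functions. Adding such a function to $v$
does not change $F$. Hence (\ref{e:iso}), for all fields with crack $K$, is
equivalent to $F^2\le R_m(L)\|\mathbf j\|^2$ for all such fields.

We argue by induction on the number of components. Write $K=K_1\cup K_2$, where
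$K_1$ is one component, and split $v=v_1+v_2$ accordingly with a smooth cutoff.
The fields $\mathbf j_i$ have zero divergence, and their curls are supported on
$K_i$. For a translation $\mathbf t$ of the cylinder put
$V(\mathbf t)=\langle\mathbf j_1,\mathbf j_2(\cdot-\mathbf t)\rangle$. This
function is continuous and vanishes at infinity. As a distribution,
\[
\Delta V=-\langle{\rm curl}\,\mathbf j_1,\ {\rm curl}\,\mathbf j_2(\cdot-\mathbf t)\rangle ,
\]
so $V$ is harmonic wherever $K_1$ and $K_2+\mathbf t$ are disjoint.

If $V(0)\ge0$, then $\|\mathbf j\|^2\ge\|\mathbf j_1\|^2+\|\mathbf j_2\|^2$.
With $L_i$ the length of $K_i$, induction and Cauchy--Schwarz give
$F^2\le[R_m(L_1)+R_m(L_2)]\|\mathbf j\|^2$. This suffices, because $R_m$ is
convex and vanishes at zero.

If $V(0)<0$, the minimum principle provides a $\mathbf t$ with
$V(\mathbf t)\le V(0)$ at which the two parts touch. The field
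$v_1+v_2(\cdot-\mathbf t)$ has the same $F$, and neither $\|\mathbf j\|$ nor the
crack length has grown. Its crack is still polygonal, since translations
multiply $z$ by a constant, and it has fewer components. Induction applies
again.

\step{3. The energy released by a connected crack.} A connected $K$ of length
less than $2\pi$ does not separate $0$ from $\infty$. Let $g$ map $|\zeta|>1$
conformally onto the component $D$ of its complement that contains these two
points, with $g(\infty)=\infty$. After a translation of the cylinder,
$g(\zeta)=\zeta+O(1)$. Define $\zeta_0$ by $g(\zeta_0)=0$, and put
$\rho=1/|\zeta_0|$.

Goluzin's inequalities \cite{Duren} state that, for points $|\zeta_i|>1$ and
real weights $\gamma_i$,
\begin{equation}\label{e:gol}
\Big|\sum_{i,j}\gamma_i\gamma_j\ln\frac{g(\zeta_i)-g(\zeta_j)}{\zeta_i-\zeta_j}\Big|
\le-\sum_{i,j}\gamma_i\gamma_j\ln\Big(1-\frac1{\zeta_i\bar\zeta_j}\Big),
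\end{equation}
where the quotient means $g'(\zeta_i)$ for $i=j$. A single point gives
\begin{equation}\label{e:one}
|g'(\zeta_0)|\le(1-\rho^2)^{-1}.
\end{equation}

The displacement of the cracked cylinder under unit strain is
\[
\mathcal N=\ln\big|(\zeta-\zeta_0)\big(1-1/(\bar\zeta_0\zeta)\big)\big|
\]
in $D$, and we set $\mathcal N=0$ in any region enclosed by $K$. This function
is harmonic away from $\zeta_0$ and has zero normal derivative on $|\zeta|=1$.
Thus $\int\nabla v\cdot\nabla\mathcal N=0$, and with $f=\mathcal N-X$,
\begin{equation}\label{e:Ff}
F(v)=\int\nabla v\cdot\nabla f .
\end{equation}
The limits of $f$ at $X=+\infty$ and $X=-\infty$ differ by
$\beta_0=\ln[|g'(\zeta_0)|/(1-\rho^2)]$. The flux of $\nabla\mathcal N$ through
a cross section is $2\pi$. On $|X|<T$ we therefore have
$\int\mathcal N_X=4\pi T$ and $\int|\nabla\mathcal N|^2=2\pi(2T+\beta_0)+o(1)$.
Together with (\ref{e:one}), this gives
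\begin{equation}\label{e:release}
\int|\nabla f|^2=2\pi\beta_0\le-4\pi\ln(1-\rho^2).
\end{equation}

\step{4. The length controls $\rho$.} We claim that
\begin{equation}\label{e:rho}
\rho\le\sin(L/4).
\end{equation}
For short cracks this reduces to the classical fact that the logarithmic
capacity of a connected union of segments is at most a quarter of its length
\cite{Schiffer}.

Grow $K$ from a point, one edge at a time, keeping it connected, and let $l$ be
the length drawn so far. By Carath\'eodory's kernel theorem, $\rho(l)$ is
continuous with $\rho(0)=0$. Edges drawn in enclosed regions leave it constant.
Otherwise, except at finitely many $l$, the crack grows at a free tip $g(\tau)$
with $|\tau|=1$. By reflection $g$ is analytic at $\tau$, with $g'(\tau)=0$ and
$g''(\tau)\ne0$.

A small advance of the tip removes from $|\zeta|>1$ a slit of length
$\varepsilon$ normal to the circle at $\tau$. To leading order, Taylor's formula
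and Loewner's equation \cite{Duren} give
\begin{equation}\label{e:loew}
dl=\Big|\frac{g''(\tau)}{2g(\tau)}\Big|\,\varepsilon^2,\qquad
d\ln\rho=\frac{\varepsilon^2}4\,\frac{|\zeta_0|^2-1}{|\zeta_0-\tau|^2}.
\end{equation}
Now use (\ref{e:gol}) with weights $1$ and $-2$ at $\zeta_0$ and $\zeta_1$. The
lower bound on the real part of the sum is
\[
|g'(\zeta_0)|\,\left|\frac{g'(\zeta_1)(\zeta_1-\zeta_0)}{g(\zeta_1)}\right|^4
\ge\frac{(1-\rho^2)(1-|\zeta_1|^{-2})^4}{|1-1/(\zeta_0\bar\zeta_1)|^4}.
\]
Insert (\ref{e:one}) and let $\zeta_1\to\tau$ radially. We obtain
\[
\Big|\frac{g''(\tau)}{2g(\tau)}\Big|\ge\frac{\sqrt{1-\rho^2}}{\rho\,|\zeta_0-\tau|^2}.
\]
By (\ref{e:loew}), the right derivative of $\rho(l)$ is at most
$\sqrt{1-\rho^2}/4$. Integration gives (\ref{e:rho}).

Equations (\ref{e:Ff})--(\ref{e:rho}) and Cauchy--Schwarz yield (\ref{e:iso})
with the constant $-8\pi\ln\cos(L/4)=R_{2\pi}(L)$. Finally, the map
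$g=\zeta(\zeta-1/\rho)/(\zeta-\rho)$ omits an arc of angle $4\arcsin\rho$ on a
circle centered at $z=0$. This arc is a vertical segment of the cylinder. For it
(\ref{e:one}) and (\ref{e:rho}) are equalities, and $v=f$ attains the constant.
In the plane the extremal is the usual field of a straight slit, with opening
$\sqrt{L^2-4Y^2}$ and $F=\int|\nabla v|^2=\pi L^2/4$. \done

We can now compare with Ref.~\cite{Dias}. For $\epsilon_s=36/228$,
Theorem~\ref{t:solid} gives
\begin{equation}
E_b\simeq\frac{3.84\times10^{-3}}{s^2}\quad(Ms^2\to\infty),\qquad
\lambda\simeq\frac{9.16\times10^{-3}}{Ms^2}.
\end{equation}
The limiting exponent is exactly $-2$, so the value $-2.26$ fitted there is an
effective one. The Griffith estimate of that paper is $\Gamma^2/(2\pi As^2)$ in
our notation. The true limit is $4\sqrt{B/A}$ times this estimate. The factor
happens to be $1.08$ for the simulated parameters, but it is $2.31$ for
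$\epsilon_s=1$.

As a function of $M$, Eq.~(\ref{e:main}) rises linearly and then saturates, with
a relative deficit $\lambda^2/6$ for small $\lambda$. The simulations show the
same rise and saturation. They were run outside the asymptotic regime, however,
and we do not claim quantitative agreement. The critical length
$4\mu\Gamma/(\pi A^2s^2)$ is about 58 lattice spacings at $s=0.01$, but only
$1.4$ at the simulated strain $s=0.065$.

\section{Conclusion}\label{s:conclusion}

We have found the small-strain rupture barrier of both lattices without
prescribing how they break. In the solid-like sheet, no combination of curved,
branched, scattered or partly opened cracks improves on one straight cut at
leading order, and the barrier is given by Eq.~(\ref{e:main}) at every width. In
the chain-like sheet, nonlinear shear couples the chains strongly enough that
the barrier of a wide sample diverges as $s^{-3/2}$.

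We have not determined the rate of convergence in Theorem~\ref{t:solid}, the
sharp constant in Theorem~\ref{t:chain}, or the prefactor $\tau_0$. Our proofs
also use the restriction of atomic motion to one direction. With two
displacement components the interaction between cracks is no longer harmonic,
and the optimality of the straight cut would need a different argument.

\begin{thebibliography}{99}
\bibitem{Griffith} A. A. Griffith, Phil. Trans. R. Soc. A \textbf{221}, 163 (1921).
\bibitem{GF} L. Golubovi\'c and S. Feng, Phys. Rev. A \textbf{43}, 5223 (1991).
\bibitem{Pomeau} Y. Pomeau, C. R. Acad. Sci. Paris II \textbf{314}, 553 (1992).
\bibitem{Dias} C. L. Dias, J. Kr\"oger, D. Vernon, and M. Grant,
\emph{Nucleation of cracks in a brittle sheet}, arXiv:0906.2574 (2009).
\bibitem{BS} A. Buchel and J. P. Sethna, Phys. Rev. E \textbf{55}, 7669 (1997);
arXiv:cond-mat/9610008.
\bibitem{CGP} A. Chambolle, A. Giacomini, and M. Ponsiglione, Arch. Ration.
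Mech. Anal. \textbf{188}, 309 (2008); arXiv:math/0510592.
\bibitem{BLO} A. Braides, A. J. Lew, and M. Ortiz, Arch. Ration. Mech. Anal.
\textbf{180}, 151 (2006).
\bibitem{FS} M. Friedrich and B. Schmidt, arXiv:1108.3696 and arXiv:1403.0443.
\bibitem{BHO} M. Buze, T. Hudson, and C. Ortner, Math. Models Methods Appl.
Sci. \textbf{29}, 2469 (2019).
\bibitem{GW} M. Gelantalis and M. G. Westdickenberg, \emph{Energy barrier and
$\Gamma$-convergence in the $d$-dimensional Cahn--Hilliard equation},
arXiv:1404.5913.
\bibitem{OpenAI} OpenAI, \emph{Interior regularity of planar Mumford--Shah
minimizers}, preprint (2026), github.com/openai/math.
\bibitem{Deangelis} F. Deangelis, \emph{Solution of the Mumford--Shah
conjecture}, arXiv:2609.26732 (2026).
\bibitem{Langer} J. S. Langer, Ann. Phys. (N.Y.) \textbf{54}, 258 (1969).
\bibitem{FW} M. I. Freidlin and A. D. Wentzell, \emph{Random Perturbations of
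Dynamical Systems}, 3rd ed. (Springer, 2012).
\bibitem{AFP} L. Ambrosio, N. Fusco, and D. Pallara, \emph{Functions of Bounded
Variation and Free Discontinuity Problems} (Oxford University Press, 2000).
\bibitem{Chambolle} A. Chambolle, ESAIM Math. Model. Numer. Anal. \textbf{33},
261 (1999).
\bibitem{Westergaard} H. M. Westergaard, J. Appl. Mech. \textbf{6}, A49 (1939).
\bibitem{CT} G. Cortesani and R. Toader, Nonlinear Anal. \textbf{38}, 585 (1999).
\bibitem{Duren} P. L. Duren, \emph{Univalent Functions} (Springer, 1983),
Chaps. 3 and 4.
\bibitem{Schiffer} M. Schiffer, Proc. Cambridge Philos. Soc. \textbf{37}, 373
(1941).
\end{thebibliography}

\end{document}
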